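\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qrt}{Q_{\mathbf r,\mathbf t}}
\newcommand{\Xrt}{\Xi_{\mathbf r,\mathbf t}}

\title[A short proof of the $q$-integrality criterion]
{A short proof of the $q$-integrality criterion for basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Adamczewski, Bell, Delaygue, and Jouhet
for the $q$-integrality of basic hypergeometric series. It rests on one identity:
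after an explicit change of variable, each of their step functions is a cyclotomic
valuation of the coefficients of the series. We also reprove their formula for the
cyclotomic valuation of $q$-Pochhammer symbols, although the criterion no longer
depends on it.
\end{abstract}

\maketitle

\section{Introduction}

The model for the results considered here is the classical study of
\emph{factorial ratios}
\[
\frac{(e_1n)!\cdots(e_vn)!}{(f_1n)!\cdots(f_wn)!}\qquad n\geq 0\,,
\]
with positive integer parameters $e_i$ and $f_j$. Landau \cite{Landau} proved that
all these numbers are integers exactly when the step function
$\sum_i\lfloor e_ix\rfloor-\sum_j\lfloor f_jx\rfloor$ is non-negative on $[0,1]$.
Christol \cite{Christol} treated the more general quotients of products of
Pochhammer symbols $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$ with rational
parameters. He showed that their denominators can be cleared by the $n$th power of
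a fixed integer exactly when finitely many explicit step functions are
non-negative. Adamczewski, Bell, Delaygue, and Jouhet \cite{ABDJ} obtained a
$q$-analog of this theorem, in which cyclotomic polynomials take the place of
primes.\footnote{Our references to numbered statements and sections of \cite{ABDJ}
follow the arXiv version of September 2022.} The index of a cyclotomic polynomial,
however large, may share factors with the denominators of the parameters, so their
criterion involves more step functions than that of Christol.

\subsection{Main results}\label{sec:main}

Our purpose is to give a short and self-contained proof of this criterion. We begin
by recalling the two main results of \cite{ABDJ}.

Let $q$ be an indeterminate. We write $\phi_b(q)$ for the $b$th cyclotomic
polynomial and $v_{\phi_b}$ for the corresponding valuation of $\mathbb Q(q)$. For
integers $r$ and $s\neq0$, the \emph{$q$-Pochhammer symbol} is
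\[
(q^r;q^s)_n:=\prod_{k=0}^{n-1}(1-q^{r+sk})\quad\text{if } n\geq0\,,\qquad
(q^r;q^s)_n:=\prod_{k=n}^{-1}(1-q^{r+sk})^{-1}\quad\text{if } n<0\,.
\]
If $\alpha$ is a rational number with denominator coprime to $b$, then exactly one
of the numbers $(\alpha+\kappa)/b$, $\kappa\in\{0,\dots,b-1\}$, has denominator
coprime to $b$ (see Section~\ref{sec:proofA}). It is denoted by $D_b(\alpha)$, and
$D_b$ is called a generalized Dwork map. The first result is
\cite[Theorem~1.1]{ABDJ}.

\begin{thmA}
Let $r$, $s\neq0$, and $b\geq1$ be integers. Set $\alpha:=r/s$, $c:=\gcd(r,s,b)$,
$b':=b/c$, and $s':=s/c$. For every $n\in\Z$ for which $(q^r;q^s)_n$ is defined
and non-zero,
\[
v_{\phi_b}((q^r;q^s)_n)=
\begin{cases}
\left\lfloor \dfrac{cn}{b}-D_{b'}(\alpha)-\dfrac{\lfloor1-\alpha\rfloor}{b'}
\right\rfloor+1&\text{if }\gcd(s',b')=1\,,\\[2mm]
0&\text{otherwise.}
\end{cases}
\]
\end{thmA}

We now fix two lists of pairs of integers
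\[
\mathbf r=((r_1,s_1),\dots,(r_v,s_v))\quad\text{and}\quad
\mathbf t=((t_1,u_1),\dots,(t_w,u_w))\,.
\]
Throughout the paper, the $s_i$ and $u_j$ are non-zero, and none of the numbers
$\alpha_i:=r_i/s_i$ and $\beta_j:=t_j/u_j$ lies in $\Z_{\leq0}$. We set
$d:=\lcm(s_1,\dots,s_v,u_1,\dots,u_w)\geq1$ and
\[
\Qrt(q;n):=\frac{(q^{r_1};q^{s_1})_n\cdots(q^{r_v};q^{s_v})_n}
{(q^{t_1};q^{u_1})_n\cdots(q^{t_w};q^{u_w})_n}\qquad n\geq0\,.
\]
This sequence is called \emph{$q$-integral} if some non-zero $C(q)\in\Z[q]$
satisfies $C(q)^n\Qrt(q;n)\in\Z[q]$ for all $n\geq0$. The criterion is expressed
through $d$ step functions $\Xrt(b,\cdot)$, whose definition is recalled in
Section~\ref{sec:def}. The following statement combines Theorems~1.3 and~5.5 of
\cite{ABDJ}.

\begin{thmB}
Assertions \textup{(i)} and \textup{(ii)} below are equivalent. When
$s_1,\dots,s_v$ are positive, they are also equivalent to \textup{(iii)}.
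\begin{itemize}
\item[\textup{(i)}] $\Xrt(b,x)\geq0$ for all $b\in\{1,\dots,d\}$ and all $x\in\R$.
\item[\textup{(ii)}] Some non-zero $C(q)\in\Z[q]$ satisfies
$C(q)^n\Qrt(q;n)\in\Z[q^{-1},q]$ for all $n\geq0$.
\item[\textup{(iii)}] $(\Qrt(q;n))_{n\geq0}$ is $q$-integral.
\end{itemize}
\end{thmB}

We deduce Theorem~B from the fact that $\Xrt(b,\cdot)$ is itself a cyclotomic
valuation, read in another variable. Set
\[
B_0:=2d\,\max(|\alpha_1|,\dots,|\alpha_v|,|\beta_1|,\dots,|\beta_w|)\,.
\]

\begin{thm}\label{thm:identity}
Let $b\in\{1,\dots,d\}$, and let $B>B_0$ be an integer congruent to $b$ modulo
$d$. There is a surjective map $\nu:\R\to\{0,\dots,B\}$, given by \eqref{eq:nu}
below, such that
\[
\Xrt(b,x)=v_{\phi_B}\bigl(\Qrt(q;\nu(x))\bigr)\qquad\text{for all }x\in\R\,.
\]
\end{thm}

The only earlier proof of Theorem~B that we know of is the original one. It goes
through the generalized Dwork maps, Theorem~A, and an infinite auxiliary family of
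Landau functions. It then bounds the gaps between the jumps of these functions,
compares their jumps two at a time with those of $\Xrt(b,\cdot)$, analyses the
ties, and matches the two multisets of jumps
\cite[Lemmas~4.3, 5.2, and~5.4]{ABDJ}.

We avoid these steps as follows. If $\phi_B(q)$ divides a factor $1-q^{r+sk}$ with
$0\leq k<B$, then $(k+r/s)/B$ is just $k/B$ rounded to the nearest multiple of
$1/d$. So the index $k$ alone determines $r/s$, and with it the position of the
corresponding jump of $\Xrt(b,\cdot)$. The formula for this position makes sense
for \emph{every} $k$, and it is visibly increasing in $k$ for the order used to
define $\Xrt(b,\cdot)$. Each $q$-Pochhammer symbol can therefore be treated on its
own. The only facts we use without proof are the factorization of $q^m-1$ into
irreducible cyclotomic polynomials and the number of solutions of a linear
congruence.

\begin{rem}
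Our contribution is this change of variable. The other ingredients are known.
Computing a valuation by counting multiples is Legendre's method. For prime powers,
the counting functions of Section~\ref{sec:count} and their periodicity appear in
\cite[Section~2.1]{CF}. When $B$ is a prime not dividing $s$, the number
$(k+r/s)/B$ above is the image of $r/s$ under the map of Dwork \cite{Dwork}. Its
dependence on $B$ modulo $d$ was exploited by Katz \cite{Katz} and Christol
\cite{Christol}, and our Lemma~\ref{lem:congruence} plays the part of
\cite[Proposition~3.3]{ABDJ}. The order $\preceq$, and the idea that it governs
the order in which multiples of a large prime occur, are due to Christol; see also
\cite[Section~3.1]{CFV} and \cite[Proposition~8]{NPSW}. Finally, the passage from
valuations to $q$-integrality in Section~\ref{sec:proofB} is the argument of
\cite[Section~2.5]{ABDJ}, written out with an explicit $C(q)$.
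\end{rem}

\subsection{Organization of the paper}

In Section~\ref{sec:val}, we factor $\Qrt(q;n)$ and prove Theorem~A. In
Section~\ref{sec:step}, we recall the definition of the step functions and prove
Theorems~\ref{thm:identity} and~B. A reader interested only in the criterion needs
just Sections~\ref{sec:count} and~\ref{sec:step}. Section~\ref{sec:ex} contains a
worked example and an application to parameters in $(0,1]$.

\section{The cyclotomic factorization of $q$-hypergeometric terms}\label{sec:val}

In this section, we compute cyclotomic valuations by counting multiples in
arithmetic progressions. For $x\in\R$, we write
$\langle x\rangle:=x+\lfloor1-x\rfloor$ for the element of $(0,1]$ congruent to
$x$ modulo $\Z$.

\subsection{Counting multiples}\label{sec:count}

Every non-zero integer $m$ satisfies
\begin{equation}\label{eq:cyclo}
1-q^m=\pm\,q^{\min(0,m)}\prod_{B\geq1,\ B\mid m}\phi_B(q)\,.
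\end{equation}
By our assumption on the $\alpha_i$ and $\beta_j$, this applies to every factor of
$\Qrt(q;n)$. Hence
\begin{equation}\label{eq:factor}
\Qrt(q;n)=\pm\,q^{h(n)}\prod_{B\geq1}\phi_B(q)^{V_B(n)}\,,
\end{equation}
where
\begin{align}
h(n)&=\sum_{i=1}^v\sum_{k=0}^{n-1}\min(0,r_i+s_ik)
-\sum_{j=1}^w\sum_{k=0}^{n-1}\min(0,t_j+u_jk)\,,\label{eq:h}\\
V_B(n)&=\sum_{i=1}^v\#\{0\leq k<n: B\mid r_i+s_ik\}
-\sum_{j=1}^w\#\{0\leq k<n: B\mid t_j+u_jk\}\,.\label{eq:V}
\end{align}
In particular, $V_B(n)=v_{\phi_B}(\Qrt(q;n))$. Each set in \eqref{eq:V} has at
most $n$ elements, and each divisibility condition depends only on $k$ modulo $B$.
Thus, for all $n\geq0$,
\begin{equation}\label{eq:period}
V_B(n)\geq-wn\qquad\text{and}\qquad V_B(n+B)=V_B(n)+V_B(B)\,.
\end{equation}

\subsection{Dwork maps and proof of Theorem A}\label{sec:proofA}

Let $\alpha=r'/s'$ with $s'$ coprime to $b'$. For $\kappa\in\Z$, the number
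$(\alpha+\kappa)/b'=(r'+s'\kappa)/(s'b')$ has denominator coprime to $b'$ if and
only if $b'\mid r'+s'\kappa$. This holds for exactly one
$\kappa\in\{0,\dots,b'-1\}$, which justifies the definition of $D_{b'}(\alpha)$.

\begin{proof}[Proof of Theorem A]
Set $r':=r/c$ and $f(n):=v_{\phi_b}((q^r;q^s)_n)$. The admissible values of $n$
form an interval of $\Z$ containing $0$, on which
$(q^r;q^s)_{n+1}=(1-q^{r+sn})(q^r;q^s)_n$. By \eqref{eq:cyclo}, $f$ is determined
on this interval by
\begin{equation}\label{eq:rec}
f(0)=0\,,\qquad f(n+1)-f(n)=
\begin{cases}1&\text{if }b'\mid r'+s'n\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $\gcd(s',b')>1$, then $b'$ never divides $r'+s'n$, because
$\gcd(r',s',b')=1$. Hence $f=0$.

If $\gcd(s',b')=1$, write $D_{b'}(\alpha)=(\alpha+\kappa)/b'$ as above. Then
$b'\mid r'+s'n$ means that $n\equiv\kappa\bmod b'$, and we get
\[
f(n)=\left\lfloor\frac{n-\kappa-1}{b'}\right\rfloor+1
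=\left\lfloor\frac{n-\kappa-\langle\alpha\rangle}{b'}\right\rfloor+1\,.
\]
Indeed, the middle expression satisfies \eqref{eq:rec}, and the second equality
holds because $\lfloor n-\kappa-\langle\alpha\rangle\rfloor=n-\kappa-1$. Since
$\kappa+\langle\alpha\rangle=b'D_{b'}(\alpha)+\lfloor1-\alpha\rfloor$, this is the
stated formula.
\end{proof}

\section{Step functions as cyclotomic valuations}\label{sec:step}

In this section, we identify the points counted by $\Xrt(b,\cdot)$ with the
indices $k$ counted in \eqref{eq:V}, and we deduce the criterion.

\subsection{The generalized Christol step functions}\label{sec:def}

The \emph{Christol order} is the total order on $\R$ given by
\[
x\preceq y\iff\langle x\rangle<\langle y\rangle\ \text{ or }\
\bigl(\langle x\rangle=\langle y\rangle\text{ and }x\geq y\bigr)\,.
\]
Fix $b\in\{1,\dots,d\}$. Let $a\in\{1,\dots,d\}$ be the inverse modulo $d$ of the
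largest divisor of $b$ that is coprime to $d$. We shall only use that $a$ is a
positive integer. Here is \cite[Definition~5.1]{ABDJ}, arranged pair by pair.

\begin{defn}\label{def:Xi}
Let $(r,s)$ be a pair in $\mathbf r$ or $\mathbf t$, and set $\alpha:=r/s$ and
$c:=\gcd(r,s,b)$. If $\gcd(s,b)\neq c$, set $J_b(r,s):=\emptyset$. Otherwise,
choose a positive integer $e$ with $be\equiv c\bmod s$, and set
\[
J_b(r,s):=\left\{\frac{\langle e\alpha\rangle+\ell}{c}-\lfloor1-a\alpha\rfloor
\ :\ \ell=0,\dots,c-1\right\}.
\]
This set does not depend on $e$, which is determined modulo $s/c$. For $x\in\R$,
set
\[
\Xrt(b,x):=\sum_{i=1}^v\#\{y\in J_b(r_i,s_i):y\preceq x\}
-\sum_{j=1}^w\#\{y\in J_b(t_j,u_j):y\preceq x\}\,.
\]
\end{defn}

\begin{lem}\label{lem:congruence}
Keep this notation. Let $B\equiv b\bmod d$ be a positive integer and let
\[
K:=\{0\leq k<B: B\mid r+sk\}\,.
\]
If $(k+\alpha)/B\in(0,1]$ for all $k\in K$, then
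$k\mapsto(k+\alpha)/B-\lfloor1-a\alpha\rfloor$ is a bijection from $K$ onto
$J_b(r,s)$.
\end{lem}

\begin{proof}
We have $\gcd(s,B)=\gcd(s,b)$. The congruence $sk\equiv-r\bmod B$ thus has
$\gcd(s,b)$ solutions modulo $B$ if $\gcd(s,b)$ divides $r$, that is if
$\gcd(s,b)=c$, and none otherwise. So $\#K=\#J_b(r,s)$. As the map is injective,
it remains to check that its values lie in $J_b(r,s)$.

Let $k\in K$ and $\theta:=(k+\alpha)/B$. Since $s\theta=(r+sk)/B$ is an integer
and $c\equiv Be\bmod s$, we have
\[
c\theta\equiv Be\theta=ek+e\alpha\equiv e\alpha\pmod{\Z}\,.
\]
As $0<c\theta\leq c$, this gives $c\theta=\langle e\alpha\rangle+\ell$ for some
$\ell\in\{0,\dots,c-1\}$.
\end{proof}

\subsection{The change of variable and proof of Theorem \ref{thm:identity}}

Let $B>B_0$ be congruent to $b$ modulo $d$. For $k\in\{0,\dots,B-1\}$, let
$\theta_k$ be the element of $\{1/d,2/d,\dots,1\}$ closest to $k/B$, the smaller
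one if there are two. We set
\begin{equation}\label{eq:nu}
x_k:=\theta_k-\lfloor1-a(B\theta_k-k)\rfloor\qquad\text{and}\qquad
\nu(x):=\#\{0\leq k<B: x_k\preceq x\}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The numbers $\langle x_k\rangle=\theta_k$ are non-decreasing in $k$, and
$x_{k+1}=x_k-a<x_k$ whenever $\theta_{k+1}=\theta_k$. Hence
$x_0\prec x_1\prec\dots\prec x_{B-1}$, so that
\begin{equation}\label{eq:chain}
x_k\preceq x\iff k<\nu(x)\,.
\end{equation}
The map $\nu$ is surjective, since $\nu(x_k)=k+1$ and $\nu(1/(2d))=0$.

Now let $(r,s)$ be a pair in $\mathbf r$ or $\mathbf t$, with $\alpha$ and $K$ as
in Lemma~\ref{lem:congruence}, and let $k\in K$. The number
\[
\frac{k+\alpha}{B}=\frac1s\cdot\frac{r+sk}{B}
\]
is a multiple of $1/d$. It is non-zero because $\alpha\notin\Z_{\leq0}$, and its
distance to $k/B\in[0,1)$ is $|\alpha|/B<1/(2d)$. It is therefore equal to
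$\theta_k$. In particular, it lies in $(0,1]$ and $B\theta_k-k=\alpha$, whence
\[
x_k=\frac{k+\alpha}{B}-\lfloor1-a\alpha\rfloor\,.
\]
By Lemma~\ref{lem:congruence}, $k\mapsto x_k$ is a bijection from $K$ onto
$J_b(r,s)$. Together with \eqref{eq:chain}, this gives
\[
\#\{y\in J_b(r,s):y\preceq x\}=\#\{0\leq k<\nu(x): B\mid r+sk\}\,.
\]
Adding these equalities for the pairs in $\mathbf r$ and subtracting them for the
pairs in $\mathbf t$, we obtain $\Xrt(b,x)=V_B(\nu(x))$.
\end{proof}

\subsection{Proof of Theorem B}\label{sec:proofB}

The criterion now follows from the factorization \eqref{eq:factor}.

\begin{proof}[Proof of Theorem B]
Assume (ii), and let $b\in\{1,\dots,d\}$. Only finitely many cyclotomic
polynomials divide $C(q)$, so there is an integer $B>B_0$ with $B\equiv b\bmod d$
and $\phi_B(q)\nmid C(q)$. Then $V_B(n)\geq0$ for all $n\geq0$, and
Theorem~\ref{thm:identity} gives (i).

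Assume (i). For every $B>B_0$, Theorem~\ref{thm:identity} gives $V_B(n)\geq0$ for
$0\leq n\leq B$, and hence for all $n\geq0$ by \eqref{eq:period}. For the other
values of $B$, we still have $V_B(n)\geq-wn$. By \eqref{eq:factor}, (ii) holds
with
\[
C(q):=\prod_{1\leq B\leq B_0}\phi_B(q)^w\,.
\]

Assume in addition that $s_1,\dots,s_v$ are positive. Then
$H:=-\sum_{i=1}^v\sum_{k\geq0}\min(0,r_i+s_ik)$ is finite, and \eqref{eq:h} gives
$h(n)\geq-H\geq-Hn$ for $n\geq1$. Hence $(q^HC(q))^n\Qrt(q;n)\in\Z[q]$ for all
$n\geq0$, which is (iii). Finally, (iii) trivially implies (ii).
\end{proof}

\section{Examples and applications}\label{sec:ex}

We close with an illustration of the change of variable and with a case in which
no lower bound on $B$ is needed.

\subsection{The $q$-Catalan numbers}

These are the terms
\[
\Qrt(q;n)=\frac{(q;q^2)_n(q^2;q^2)_n}{(q;q)_n(q^2;q)_n}\,,
\]
for which $d=2$ and $B_0=8$. For $b=1$, we have $a=1$ and
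\[
J_1(1,2)=\{1/2\}\,,\qquad J_1(2,2)=J_1(1,1)=\{1\}\,,\qquad J_1(2,1)=\{2\}\,.
\]
The choice $B=9$ gives the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\\hline
\theta_k&\frac12&\frac12&\frac12&\frac12&\frac12&\frac12&\frac12&1&1\\
x_k&\frac92&\frac72&\frac52&\frac32&\frac12&-\frac12&-\frac32&2&1\\
\Xrt(1,x_k)=V_9(k+1)&0&0&0&0&1&1&1&0&0
\end{array}
\]
The points $x_4=1/2$, $x_7=2$, and $x_8=1$ mark the three indices $k$ at which one
of the exponents $1+2k$, $2+2k$, $1+k$, $2+k$ is a multiple of $9$. For $b=2$, the
only changes are $J_2(1,2)=\emptyset$ and $J_2(2,2)=\{1/2,1\}$. Hence
$\Xrt(2,\cdot)=\Xrt(1,\cdot)$, and both functions are non-negative.

\subsection{Parameters in $(0,1]$}

For such parameters, the change of variable can be taken to be linear, as in
Landau's criterion, and the factor $C(q)$ is unnecessary.

\begin{prop}\label{prop:unit}
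Suppose that all the $\alpha_i$ and $\beta_j$ lie in $(0,1]$. For every
$b\in\{1,\dots,d\}$ and every positive integer $B\equiv b\bmod d$,
\[
v_{\phi_B}(\Qrt(q;n))=\Xrt(b,n/B)\qquad 1\leq n\leq B\,.
\]
If moreover $s_1,\dots,s_v$ are positive, then $(\Qrt(q;n))_{n\geq0}$ is
$q$-integral if and only if all its terms lie in $\Z[q]$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:congruence}. For $k\in K$, the number
$\theta:=(k+\alpha)/B$ lies in $(k/B,(k+1)/B]\subset(0,1]$, so the lemma applies.
The image $y=\theta-\lfloor1-a\alpha\rfloor$ of $k$ satisfies
$\langle y\rangle=\theta$, and $y\geq\theta$ since $a\alpha>0$. Therefore
\[
y\preceq n/B\iff\theta\leq n/B\iff k<n\,,
\]
and the formula follows from \eqref{eq:V}.

If the sequence is $q$-integral, then Theorem~B, this formula, and
\eqref{eq:period} give $V_B(n)\geq0$ for all $B\geq1$ and $n\geq0$. When the $s_i$
are positive, so are the $r_i$, and $h(n)\geq0$ by \eqref{eq:h}. Then
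$\Qrt(q;n)\in\Z[q]$ by \eqref{eq:factor}. The converse is clear.
\end{proof}

For instance, it is checked in \cite[Section~6.3]{ABDJ} that the step functions
attached to
\[
\frac{(q;q^9)_n(q^4;q^9)_n(q^5;q^9)_n(q^9;q^9)_n}{(q;q^3)_n(q;q)_n^3}
\qquad n\geq0
\]
are non-negative. By Theorem~B and Proposition~\ref{prop:unit}, all these terms
are polynomials with integer coefficients.

\end{document}
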